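\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Critical thresholds with pressure]{Critical thresholds in one dimensional damped Euler-Poisson systems with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler-Poisson system, pressure, critical threshold, global regularity, shock formation}
\subjclass{Primary, 35L65; Secondary, 35L67}

\begin{abstract}
Bhatnagar and Liu found the sharp critical threshold for the one dimensional damped, pressureless Euler-Poisson system with a constant background. We treat the same system with pressure, including all $\gamma$-laws with $\gamma\ge1$, for every positive damping coefficient. With no smallness assumption, we determine exactly which values of $(\rho,\rho_x,u_x)$ at a single point force finite time breakdown. In the other direction, data that are subcritical without pressure remain globally smooth if the acoustic impedance at the peak pressureless density is small, and this condition is optimal up to a constant. For $p=\varepsilon^2\rho^\gamma/\gamma$ the threshold therefore moves by at most $O(\varepsilon^{2/(\gamma+1)})$, with a sharp exponent. We also prove that, once pressure is present, no pointwise condition on $(\rho_0,\rho_0',u_0')$ is both necessary and sufficient for global regularity.
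\end{abstract}
\maketitle

\section{Introduction}

In one dimensional gas dynamics, compressive data typically produce shocks, as shown by Lax \cite{La64}. A repulsive Poisson force can withstand a definite amount of compression, and the borderline between global regularity and breakdown is called a critical threshold. Engelberg, Liu and Tadmor \cite{ELT01} computed such thresholds for pressureless Euler--Poisson systems. For the damped pressureless system with a constant background, Bhatnagar and Liu \cite{BL20} obtained a necessary and sufficient condition for every damping strength.

With pressure, but with neither background nor damping, Tadmor and Wei \cite{TW08} proved that isothermal flow, $p=A\rho$, is globally smooth if and only if
\[
u_0'-\sqrt A\,|\rho_0'|/\rho_0\ge-\sqrt{2k\rho_0}.
\]
They also gave separate necessary and sufficient conditions for $\gamma>1$. Critical thresholds with both pressure and a nonzero background are listed as an open problem in \cite[Section 1.2]{CKKT}.

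We address this problem for the damped system
\begin{equation}\label{EP}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&u_t+uu_x+p(\rho)_x/\rho=kE-\nu u,\\
&E_x=\rho-c,\qquad E_t+\rho u=0,
\end{aligned}
\end{equation}
where $k,c,\nu>0$ and $E=-\phi_x$ is the electric field. The last equation fixes the constant of integration in the Poisson equation. The initial data satisfy
\begin{equation}\label{data}
\rho_0,u_0,E_0\in C^1_b(\R),\qquad \inf\rho_0>0,\qquad E_0'=\rho_0-c.
\end{equation}
Neutrality is allowed but not required. The pressure is smooth on $(0,\infty)$ and, for some $\Gamma\ge0$,
\begin{equation}\label{press}
p'>0,\qquad 0\le\rho p''\le\Gamma p',\qquad |\rho^2p'''|\le\Gamma p'.
\end{equation}
This covers $p=\varepsilon^2\rho^\gamma/\gamma$ for all $\gamma\ge1$, with $\Gamma$ independent of $\varepsilon>0$. Our results apply to all three cases of \cite{BL20}:
\begin{enumerate}
\item $\nu>2\sqrt{kc}$, strong damping;
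\item $\nu=2\sqrt{kc}$, borderline damping;
\item $\nu<2\sqrt{kc}$, weak damping.
\end{enumerate}

We find that the lower threshold curve of \cite{BL20} gives the exact one-point breakdown criterion for pressure of any size, once $u_x$ is replaced by $u_x-\sqrt{p'(\rho)}|\rho_x|/\rho$. The lower bound on the density required in the weakly damped case also survives, whereas the upper bound on $u_x$ does not. We then determine, up to a constant, how much pressure the pressureless subcritical data can tolerate. The criterion of \cite{BL20} is the limiting case $p=0$ of this second result.

The pressureless theory has been extended to nonlocal forces \cite{CCZ,BLT} and to variable backgrounds \cite{BL20b,CKKT,LTW}. With pressure, breakdown for sufficiently steep data was proved in \cite{En96,WC98,XCMQ}. Small solutions are global with damping \cite{LNX}, and without it for the cubic law \cite{GHZ17}. Large global solutions were recently constructed in \cite{XL,CJ,PSX}, also in several dimensions, under the assumption that the damping is large compared with the data. Here $\nu$ is fixed and arbitrary, and the data may come close to the threshold.

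Several tools are borrowed. The linear equation for $1/\rho$ and the threshold curve come from \cite{ELT01,BL20}. The weight $\sqrt\rho$ and the comparison of a general gas with the isothermal one are taken from \cite{TW08}. We use Lax's Riccati variable \cite{La64} with a correction that is standard for damped $p$-systems, see \cite{Su}. We exclude vacuum through upper bounds on gradients, an idea used in \cite{Ch}.

Section \ref{s2} introduces the characteristic system and states the results. Section \ref{s3} proves the breakdown criterion. Section \ref{s4} compares the solution with the pressureless one, up to and through the time of peak density. Section \ref{s5} shows that the breakdown criterion cannot be improved and that no pointwise criterion decides global regularity. A small data lemma is proved in Appendix \ref{app}.

\section{Preliminaries and main results}\label{s2}

Let $y$ be the mass coordinate, $dy=\rho\,dx-\rho u\,dt$, and put
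\[
v=\frac1\rho,\qquad a(v)=\rho\sqrt{p'(\rho)},\qquad \theta(v)=-\frac{va'(v)}{2a(v)}=\frac12+\frac{\rho p''}{4p'}.
\]
The function $a$ is the acoustic impedance. By \eqref{press},
\begin{equation}\label{theta}
\tfrac12\le\theta\le\tfrac12+\tfrac\Gamma4,\qquad |v\theta'|\le C(\Gamma).
\end{equation}
In particular $va(v)$ is nonincreasing and $v^{1+\Gamma/2}a(v)$ is nondecreasing. With $D_\pm=\partial_t\pm a\partial_y$ and $r_\pm=u\pm\int_{1/c}^va$, system \eqref{EP} becomes
\begin{equation}\label{diag}
D_\mp r_\pm=kE-\nu u,\qquad E_t=-cu.
\end{equation}
The constraint $E_y=1-cv$ is propagated. The classical $C^1$ theory of diagonal hyperbolic systems \cite{Do,Li} gives the following.

\begin{theorem}[Local existence]\label{local}
Problem \eqref{EP}, \eqref{data} has a unique maximal solution with $\rho,1/\rho,u,E\in C_b^1([0,T]\times\R)$ for every $T<T^*$, where $0<T^*\le\infty$. If $T^*<\infty$, then $\rho+1/\rho+|\rho_x|+|u_x|$ is unbounded on $[0,T^*)\times\R$.
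\end{theorem}

We call the solution global if $T^*=\infty$, and say that it breaks down otherwise. Set
\[
R=\partial_yr_+=v_t+av_y,\qquad S=\partial_yr_-=v_t-av_y.
\]
In the same theory $R$ and $S$ are $C^1$ along their own characteristics and satisfy the differentiated equations
\begin{equation}\label{RS}
\begin{aligned}
D_-R&=-\frac\theta vR(R-S)+k(1-cv)-\frac\nu2(R+S),& D_-v&=S,\\
D_+S&=-\frac\theta vS(S-R)+k(1-cv)-\frac\nu2(R+S),& D_+v&=R.
\end{aligned}
\end{equation}
In Eulerian variables,
\[
\min\{R,S\}=\frac1\rho\Big(u_x-\sqrt{p'(\rho)}\,\frac{|\rho_x|}\rho\Big).
\]

Without pressure, the specific volume of the particle starting at $x$ is the explicit solution $s$ of
\begin{equation}\label{lin}
s''+\nu s'+kcs=k,\qquad s(0)=\frac1{\rho_0(x)},\quad s'(0)=\frac{u_0'(x)}{\rho_0(x)}.
\end{equation}
Define
\[
\delta(x)=\inf_{t\ge0}s(t),\qquad \delta=\inf_{x\in\R}\delta(x).
\]
When $\delta>0$, the number $1/\delta$ is the peak density of the pressureless flow.

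Let $\mu^2=kc-\nu^2/4$. Put $s^*=(1+e^{\pi\nu/2\mu})/c$ for weak damping and $s^*=\infty$ otherwise. Let $z$ solve the equation in \eqref{lin} with $z(0)=z'(0)=0$. The threshold curve $Q$ is defined on $[0,s^*)$ by
\[
Q(z(-\tau))=-z'(-\tau)=ke^{\nu\tau/2}\,\frac{\sin\mu\tau}\mu .
\]
Here $0\le\tau<\pi/\mu$ for weak damping. Otherwise $\tau\ge0$, with the usual reading for $\mu$ zero or imaginary. Then
\begin{equation}\label{Q}
Q'(s)=\nu+\frac{k(1-cs)}{Q(s)}=\frac\nu2+\mu\cot\mu\tau .
\end{equation}
Thus $Q$ is concave, $Q(s)\sim\sqrt{2ks}$ as $s\to0$, and $Q'>\nu/2$ if $\nu\ge2\sqrt{kc}$. We set $Q=0$ on $[s^*,\infty)$.

The main result of \cite{BL20} says that the pressureless solution is globally smooth if and only if $\delta(x)>0$ for all $x$, and that
\begin{equation}\label{BL}
\delta(x)>0\iff \frac1{\rho_0}<s^*\ \text{ and }\ -Q\Big(\frac1{\rho_0}\Big)<\frac{u_0'}{\rho_0}<P\Big(\frac1{\rho_0}\Big)\ \text{ at }x.
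\end{equation}
Here $P$ is a finite positive function on $(0,s^*)$ for weak damping, and $P=\infty$ otherwise.

Our first theorem identifies all states that are compatible with global regularity in the presence of pressure.

\begin{theorem}\label{th1}
Assume \eqref{press}. Let $\mathcal K$ be the set of triples $(\rho,\rho_x,u_x)\in\R^3$ such that
\[
\rho>\frac1{s^*}\qquad\text{and}\qquad u_x-\sqrt{p'(\rho)}\,\frac{|\rho_x|}{\rho}>-\rho\,Q\Big(\frac1\rho\Big).
\]
\begin{enumerate}
\item If $(\rho_0,\rho_0',u_0')(x)\notin\mathcal K$ for one $x\in\R$, the solution breaks down.
\item Every point of $\mathcal K$ equals $(\rho_0,\rho_0',u_0')(0)$ for some smooth data whose solution is global.
\end{enumerate}
\end{theorem}

The upper curve $P$ does not appear in $\mathcal K$, however small the pressure is. The next theorem shows that the full condition \eqref{BL} nevertheless governs data whose higher derivatives are controlled.

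\begin{theorem}\label{th2}
Assume \eqref{press}, \eqref{data} and
\begin{equation}\label{M}
\|\rho_0\|_{C^2_b}+\|1/\rho_0\|_{L^\infty}+\|u_0'\|_{C^2_b}\le M.
\end{equation}
There are $\eta_*,C_0>0$, depending only on $k,c,\nu,\Gamma,M$, with the following properties.
\begin{enumerate}
\item If $\delta>0$ and
\begin{equation}\label{imp}
\delta^{-1}\sqrt{p'(1/\delta)}\le\eta_*,
\end{equation}
the solution is global, and $(\rho-c,\rho_x,u_x)$ decays exponentially in $L^\infty$.
\item The solution breaks down if, for some $x$,
\[
\delta(x)\le\begin{cases}0,&\nu\ge2\sqrt{kc},\\ -C_0\,p'(c),&\nu<2\sqrt{kc}.\end{cases}
\]
\end{enumerate}
Condition \eqref{imp} is optimal up to the constant, in the following sense.
\begin{enumerate}
\setcounter{enumi}{2}
\item There are $M_0,\delta_0,C_1>0$, depending only on $k,c,\nu,\Gamma$, such that each $\delta\in(0,\delta_0]$ is realized by data which satisfy \eqref{M} with $M=M_0$ and break down for every pressure \eqref{press} with $\delta^{-1}\sqrt{p'(1/\delta)}\ge C_1$.
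\end{enumerate}
\end{theorem}

For $p=\varepsilon^2\rho^\gamma/\gamma$, condition \eqref{imp} reads
\[
\delta\ge C\varepsilon^{2/(\gamma+1)},
\]
and by (3) the exponent cannot be increased. Setting $p=0$ in (1) and (2) returns the dichotomy of \cite{BL20}: regularity for $\delta>0$, and breakdown if $\delta(x)\le0$ somewhere.

\begin{remark}\label{scale}
Theorem \ref{th2} also applies to a fixed pressure law. The problem with data $(\rho_0(x/L),Lu_0(x/L),LE_0(x/L))$ and pressure $p$ is a rescaling of the problem with data $(\rho_0,u_0,E_0)$ and pressure $p/L^2$. Hence, under \eqref{M}, the dilated data are global for all large $L$ if $\delta>0$, and break down for all large $L$ if $\delta<0$.
\end{remark}

One would like a pointwise condition that is both necessary and sufficient, as in \cite{BL20} and in the isothermal case of \cite{TW08}. There is none.

\begin{theorem}\label{th3}
For every pressure \eqref{press} and all $k,c,\nu>0$, there are two smooth initial data with $\rho_0\equiv c$ and the same range of $u_0'$, such that one solution is global and the other breaks down. Consequently there is no set $\mathcal K'\subset\R^3$ such that the solution is global exactly when $(\rho_0,\rho_0',u_0')$ takes all its values in $\mathcal K'$.
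\end{theorem}

We do not classify all data lying between conditions (1) and (2) of Theorem \ref{th2}, and we do not claim that the order $p'(c)$ in (2) is optimal.

\section{Proof of Theorem \ref{th1}(1): Phase plane analysis}\label{s3}

By time translation, the assertion is equivalent to the following: every global solution satisfies
\begin{equation}\label{nec}
v<s^*,\qquad R>-Q(v),\qquad S>-Q(v)\qquad\text{for all }(t,y).
\end{equation}

\subsection{Upper bounds}
\begin{lemma}\label{upper}
Let $v_+\ge k/\min\{kc,\nu^2/4\}$. If the inequalities $v\le v_+$ and $R,S\le\frac\nu2(v_+-v)$ hold at $t=0$, they hold for all $t<T^*$.
\end{lemma}

For any data \eqref{data} the hypothesis holds with $v_+$ large enough.

\begin{proof}
Put $W_0=v-v_+$, $W_1=R+\frac\nu2W_0$, $W_2=S+\frac\nu2W_0$, and
\[
F(t)=\sup_y\max\{0,W_0,W_1,W_2\}.
\]
By \eqref{RS},
\begin{align*}
\partial_tW_0&=\tfrac12(W_1+W_2)-\tfrac\nu2W_0,\\
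D_-W_1&=-\frac\theta vR(W_1-W_2)+\Big[k(1-cv)+\frac{\nu^2}4W_0\Big]-\frac\nu2W_1,
\end{align*}
and symmetrically for $W_2$. The bracket is affine in $v$ and nonpositive at $v=0$ and $v=v_+$. For $v>v_+$ it is at most $\nu^2W_0/4$. So it is always at most $\nu^2F/4$.

Fix $T<T^*$ and let $t\le T$. Where $W_1>0$ we have $R\ge-\nu F/2$ and $W_1-W_2\ge-F$. Both quantities are bounded, so their product is at least $-C_TF$. Thus each $W_i$, wherever it is positive, has derivative at most $C_TF$ along its own characteristic. It follows that $F(t)\le C_T\int_0^tF$, and so $F=0$.
\end{proof}

\subsection{Following the stronger compression}
Write $q=-\min\{R,S\}$ and $\Delta=|R-S|$.

\begin{lemma}\label{path}
Suppose the solution is global. From every point there starts a locally Lipschitz curve $t\mapsto y(t)$, defined for all later times, along which
\begin{equation}\label{vq}
v'=\Delta-q,\qquad q'\ge-k(1-cv)-\nu q+\Delta\Big(\frac{\theta q}v+\frac\nu2\Big).
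\end{equation}
The inequality holds in the sense of distributions.
\end{lemma}

\begin{proof}
Divide time into steps of length $\tau$. If $R\le S$ at the beginning of a step, follow the $D_-$ characteristic during that step. Otherwise follow the $D_+$ characteristic.

In the first case, \eqref{RS} shows that at the beginning of the step $D_-v$ and $-D_-R$ equal the two right sides in \eqref{vq}. Moreover $q=-R$ at the beginning, and $q\ge-R$ at the end. The second case is symmetric. On a bounded time interval the curves stay in a compact set, where $v,R,S$ are uniformly continuous. Hence the integrated form of \eqref{vq} holds on each step with a uniform error $o(\tau)$. The curves are equi-Lipschitz on bounded time intervals, and a subsequential limit as $\tau\to0$ satisfies \eqref{vq}.
\end{proof}

Along this curve $q$ is continuous and locally of bounded variation, so the chain rule applies to $C^1$ functions of $(v,q)$.

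\subsection{The supercritical region}
Define
\[
\Omega=\{(v,q):v>0,\ q\ge Q(v)\},\qquad \Psi(v,q)=\frac{q^2}{2v}-\frac{\nu q}2-k(1-cv).
\]

\begin{lemma}\label{psi}
For every $v_+$ there is $b>0$ such that $\Psi\ge b\sqrt v$ on $\Omega\cap\{v\le v_+\}$.
\end{lemma}

\begin{proof}
On $(0,s^*)$ let $J(v)=2v\Psi(v,Q(v))$. Then $J(0+)=0$, and \eqref{Q} gives
\[
J'=\nu(Q-vQ')+2kcv.
\]
By concavity $Q-vQ'\ge0$, and $Q-vQ'\sim\sqrt{kv/2}$ as $v\to0$. Hence $J\ge2bv^{3/2}$ for $v<\min\{s^*,v_+\}$, with some $b>0$.

The function $\Psi(v,\cdot)$ is increasing for $q\ge\nu v/2$. This proves the claim wherever $Q(v)\ge\nu v/2$. The opposite inequality occurs only for weak damping and for $v>v_1$, where $Q(v_1)=\nu v_1/2$. For such $v$,
\[
\Psi(v,q)\ge\Big(kc-\frac{\nu^2}8\Big)v-k>\Big(kc-\frac{\nu^2}8\Big)v_1-k=\frac{J(v_1)}{2v_1}>0.
\]
It remains to decrease $b$ if necessary.
\end{proof}

Suppose that the solution is global and that $(v,q)\in\Omega$ at some point. Follow the curve of Lemma \ref{path} from that point.

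We first show that $(v,q)$ stays in $\Omega$. Set
\[
\Lambda=\frac{q^2}2-\int_0^v\big(\nu Q(\xi)+k(1-c\xi)\big)\,d\xi.
\]
The integral equals $Q(v)^2/2$ for $v\le s^*$ and is negative for $v>s^*$. Thus $\Omega=\{q\ge0,\ \Lambda\ge0\}$. While $q\ge0$, \eqref{vq} and $\theta\ge1/2$ give
\begin{equation}\label{Lam}
\Lambda'\ge-\nu q(q-Q)+\Delta\big[\Psi+\nu(q-Q)\big].
\end{equation}
Consider a time at which $(v,q)\in\Omega$. If $q=0$, then $v\ge s^*>1/c$, and $q$ is increasing near that time by \eqref{vq}. So in all cases $q\ge0$ for a short time afterwards. By Lemma \ref{psi} and continuity, the bracket in \eqref{Lam} is also positive for a short time. During this time $\Lambda<0$ would imply $q<Q$, and hence $\Lambda'\ge0$. Therefore $\Lambda$ cannot become negative. Since $\Omega$ is relatively closed in $\{v>0\}$, the curve never leaves it.

Now put $Z=q/\sqrt v-\nu\sqrt v$. Using $q\ge0$ and $\theta\ge1/2$ again,
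\[
\sqrt v\,Z'=q'-\Big(\frac q{2v}+\frac\nu2\Big)v'\ge\Psi=\frac{Z^2}2+\frac\nu2\sqrt v\,Z-k+kcv.
\]
Lemmas \ref{upper} and \ref{psi} give $Z'\ge b$, so $Z$ eventually exceeds $\sqrt{2k}$. From then on
\[
Z'\ge\frac{Z^2/2-k}{\sqrt{v_+}},
\]
and $Z$ becomes infinite in finite time. This is impossible for a global solution. We have proved that $q<Q(v)$ everywhere.

\subsection{The density bound for weak damping}
Suppose that a global solution has $v\ge s^*$ at some point, and follow the curve of Lemma \ref{path}. As long as $v\ge s^*$, we have $q<Q(v)=0$ and so $v'>\Delta\ge0$. Hence $v$ stays in $[s^*,v_+]$, and $\int\Delta\,dt\le v_+$. Also $-\nu v_+/2\le q<0$ by Lemma \ref{upper}. Then \eqref{vq} gives
\[
q'\ge k(cs^*-1)-C\Delta.
\]
This forces $q\to+\infty$, a contradiction, and \eqref{nec} follows. \qed

\section{Proof of Theorem \ref{th2}: Comparison with the explicit solution}\label{s4}

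Let
\[
N(t)=\|v(t)-1/c\|_{L^\infty}+\|R(t)\|_{L^\infty}+\|S(t)\|_{L^\infty}.
\]
For large times we use the following lemma, whose constants do not depend on the size of the pressure. It is proved in Appendix \ref{app}.

\begin{lemma}\label{small}
There are $\epsilon_0,\beta,C>0$, depending only on $k,c,\nu,\Gamma$, such that if $N(t_0)\le\epsilon_0$ for some $t_0<T^*$, then $T^*=\infty$ and $N(t)\le Ce^{-\beta(t-t_0)}N(t_0)$ for $t\ge t_0$.
\end{lemma}

Regard the solution of \eqref{lin} as a function $s(t,y)$ of the mass label. By \eqref{M}, $s(0,y)\ge1/M$. Moreover $s$, $s_t$, $s_{tt}$ and their first two $y$-derivatives are bounded for $t\ge0$, by a constant depending on $k,c,\nu,M$. Put
\[
h=v-s,\qquad U=h_t+a(v)h_y,\qquad V=h_t-a(v)h_y.
\]
All three vanish at $t=0$.

\subsection{Passing through the peak density}
\begin{lemma}\label{key}
Given $T$ and $M_1$, there are $\eta_0,C>0$, depending only on $k,c,\nu,\Gamma,M,M_1,T$, with the following property. Let $T_1\le T$, $T_1<T^*$, $d>0$, $y_0\in\R$ and $\sigma(t)=s(t,y_0)$. Suppose that
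\[
\sigma(t)\ge d,\qquad |s_t(t,y_0)|+|s_y(t,y_0)|\le M_1\sqrt{\sigma(t)}\qquad(0\le t\le T_1),
\]
and that $\eta:=a(d)\le\eta_0$. Then at the point $(T_1,y_0)$,
\[
|h|\le C\eta^2\sqrt{d\sigma}\le\sigma/2,\qquad |U|+|V|\le C\eta^2\sqrt d.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: weights.} Choose $\sigma_*\in(0,1/M)$ so small that
\[
\sigma''=k-kc\sigma-\nu\sigma'\ge k/2\qquad\text{wherever }\sigma<\sigma_*.
\]
For weak damping require also $\sigma_*\le(1-e^{-\pi\nu/\mu})/c$.

The set $I=\{t\in[0,T_1]:\sigma<\sigma_*\}$ is an interval, possibly empty. Indeed, if it had two components, the first would contain a positive local minimum of $\sigma$, followed by a local maximum. For $\nu\ge2\sqrt{kc}$ this is impossible, since $\sigma'$ has at most one zero. For weak damping, all local minima after a positive one exceed $(1-e^{-\pi\nu/\mu})/c$, so $\sigma$ cannot return below $\sigma_*$.

Let $t_m$ minimize $\sigma$ on $[0,T_1]$. By convexity on $I$, and since $\sigma\ge\sigma_*$ off $I$,
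\begin{equation}\label{well}
\sigma(t)\ge C^{-1}\big(d+(t-t_m)^2\big).
\end{equation}
Define
\[
\omega=\frac{\sqrt d}\sigma,\qquad \alpha=a(\sigma),\qquad \lambda=\frac{\alpha'}\alpha,\qquad B(t)=\alpha(\min\{t,t_m\}).
\]
Since $va(v)$ is nonincreasing, $\alpha\le\eta d/\sigma=\eta\sqrt d\,\omega$. Hence \eqref{well} gives
\begin{equation}\label{ints}
\int_0^{T_1}\omega\le C,\qquad \int_0^{T_1}\alpha\le C\eta\sqrt d,\qquad \int_0^tB\le C\eta\sqrt{\sigma(t)}.
\end{equation}
On $I$, $\sigma$ decreases before $t_m$ and increases after $t_m$. Off $I$ we have $|\lambda|\le C$. Therefore
\begin{equation}\label{sign}
\lambda\ge-C\ \text{ for }t<t_m,\qquad \lambda\le C\ \text{ for }t>t_m.
\end{equation}
Note also that $\alpha\le B\le\eta$, and that $B(\tau)\le CB(t)$ for $\tau\le t$.

\emph{Step 2: estimates on a cone.} Let $K=2^{1+\Gamma/2}$, and consider the compact set
\[
\mathcal C=\Big\{(t,y):0\le t\le T_1,\ |y-y_0|\le K\int_t^{T_1}\alpha\Big\}.
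\]
Its width is at most $C\eta\sqrt d$. Let $n_0(t)$ be the maximum of $\max\{|U|,|V|\}/B(t)$ over the section of $\mathcal C$ at time $t$, and let $n(t)=\max_{[0,t]}n_0$. This function is continuous, and $n(0)=0$. We work on a time interval on which $n\le\sqrt d$.

Since $h_t=(U+V)/2$, we have on $\mathcal C$
\begin{equation}\label{h}
|h|\le n\int_0^tB\le Cn\min\{B,\ \eta\sqrt\sigma\}.
\end{equation}
Taylor expansion in $y$ gives
\[
|s-\sigma|\le C\eta\sqrt{d\sigma},\qquad |s_y|\le C\sqrt\sigma,\qquad |s_t-\sigma'|\le C\eta\sqrt d.
\]
For small $\eta_0$ we obtain $|v-\sigma|\le C\eta\sqrt{d\sigma}\le\sigma/4$. Thus $\alpha/K<a(v)<K\alpha$, and backward characteristics from points of $\mathcal C$ stay in $\mathcal C$.

We have $R=s_t+as_y+U$, $S=s_t-as_y+V$ and $\alpha\sqrt\sigma\le\eta\sqrt d$. Hence
\[
|R-\sigma'|+|S-\sigma'|\le C\eta\sqrt d.
\]
Let $\ell=a'/a$. By \eqref{theta}, $|\ell(v)|\le C/v$ and $|\ell'(v)|\le C/v^2$. Since $\lambda=\ell(\sigma)\sigma'$, it follows that
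\begin{equation}\label{coef}
|\ell(v)R-\lambda|+|\ell(v)S-\lambda|\le C\omega.
\end{equation}
Subtracting \eqref{lin} from \eqref{RS} yields
\[
D_-U=\tfrac12\ell(v)R\,(U-V)+f,\qquad D_+V=\tfrac12\ell(v)S\,(V-U)+f,
\]
where
\[
f=a^2s_{yy}+\ell(v)as_y\,(2as_y+U-V)-\nu h_t-kch.
\]
By \eqref{h} and the inequality $\alpha/\sqrt\sigma\le\eta\omega$,
\begin{equation}\label{f}
|f|\le C\alpha^2+C(1+\omega)Bn.
\end{equation}

\emph{Step 3: the maximum principle.} The integral of $|\lambda|$ is not uniformly bounded, but after division by $B$ the terms containing $\lambda$ have a favorable sign. Put $\widetilde U=U/B$, $\widetilde V=V/B$, $g=|\lambda|/2$ and $e=\alpha+(1+\omega)n$. We have $B'/B=\lambda$ before $t_m$ and $B'=0$ after $t_m$. So \eqref{sign}, \eqref{coef} and \eqref{f} give
\[
D_-\widetilde U=-g(\widetilde U\pm\widetilde V)+O(e),\qquad D_+\widetilde V=-g(\widetilde V\pm\widetilde U)+O(e),
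\]
with the plus sign before $t_m$ and the minus sign after. As $g$ depends only on $t$, integration along characteristics shows that
\[
n_0(t)\le Y(t):=\int_0^t\exp\Big(-\int_\tau^tg\Big)\,(gn_0+Ce)(\tau)\,d\tau.
\]
Then $Y'=g(n_0-Y)+Ce\le Ce$, and hence $n(t)\le C\int_0^te$. Gronwall's inequality and \eqref{ints} give $n\le C\eta\sqrt d$.

For small $\eta_0$ this improves the assumption $n\le\sqrt d$, so the estimate holds on all of $[0,T_1]$. The lemma now follows from $B\le\eta$ and \eqref{h}.
\end{proof}

\subsection{Global regularity}
Suppose $\delta>0$, so that $s\ge\delta$ for all $t\ge0$. A nonnegative function on $\R$ with bounded second derivative satisfies $s_y^2\le2\|s_{yy}\|_{L^\infty}s$. The same Taylor argument in $t$ gives $s_t^2\le Cs$. The endpoint $t=0$ causes no difficulty, because $s\ge1/(2M)$ on a fixed initial time interval. Thus the hypotheses of Lemma \ref{key} hold at every $y_0$, with $d=\delta$ and $M_1$ depending only on $k,c,\nu,M$.

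Choose $T$, depending only on $k,c,\nu,\Gamma,M$, such that
\[
\|s(T)-1/c\|_{L^\infty}+2\|s_t(T)\|_{L^\infty}\le\epsilon_0/2.
\]
Condition \eqref{imp} says that $\eta=a(\delta)\le\eta_*$. If $\eta_*\le\eta_0$, Lemma \ref{key} bounds $v,1/v,R,S$ for $t<\min\{T,T^*\}$. So $T^*>T$ by Theorem \ref{local}. The lemma also gives $N(T)\le\epsilon_0/2+C\eta$. For small $\eta_*$, Lemma \ref{small} applies and proves (1).

\subsection{Breakdown}
For $\nu\ge2\sqrt{kc}$, assertion (2) follows from \eqref{BL} and Theorem \ref{th1}(1).

Let the damping be weak and let $\delta(x)\le-C_0p'(c)$. Denote the label of $x$ by $y_0$, and suppose that the solution is global. By \eqref{nec} and \eqref{BL}, the data at $x$ violate the upper inequality in \eqref{BL}. In particular $\sigma'(0)>0$. Hence $\sigma$ increases until its first maximum, at a time $T_1\le\pi/\mu$. The following minimum is
\[
\delta(x)=\frac1c-e^{-\pi\nu/2\mu}\Big(\sigma(T_1)-\frac1c\Big),
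\]
so that $\sigma(T_1)\ge s^*+|\delta(x)|$.

We apply Lemma \ref{key} with $d=1/M$. Here
\[
\eta^2=a(1/M)^2\le Cp'(c)\le C|\delta(x)|/C_0,
\]
and $|\delta(x)|\le C$. For large $C_0$ we therefore have $\eta\le\eta_0$ and
\[
v(T_1,y_0)\ge s^*+|\delta(x)|-C\eta^2\ge s^*.
\]
This contradicts \eqref{nec} and proves (2).

\subsection{Optimality}\label{opt}
Recall the solution $z$ from Section \ref{s2}. It is nonnegative for $t\ge0$. Fix $\tau_0>0$ such that $z'<0$ and $z\le1/c$ on $[-2\tau_0,0)$. Let $0\le\chi\le1$ be smooth, supported in $|y|<\tau_0/2$, and equal to $1$ near $0$. For $0<\delta\le\delta_0\le1/(2c)$, take the data at $t=0$ of the following solution of the equation in \eqref{lin}:
\[
s(t,y)=\frac{1-\chi(y)}c+\chi(y)\big[\delta+(1-c\delta)\,z(t-\tau_0-y)\big].
\]
They satisfy \eqref{data}, and \eqref{M} with a fixed $M_0$. Also $\inf_{t\ge0,\,y}s=s(\tau_0,0)=\delta$.

At $y_0=0$ and for $0\le t\le\tau_0$, the function $\sigma$ is decreasing and
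\[
s_y=-s_t=(1-c\delta)\,Q\Big(\frac{\sigma-\delta}{1-c\delta}\Big)\le C\sqrt\sigma.
\]
Let $2\delta\le d\le\sigma(0)$, and define $T_1\le\tau_0$ by $\sigma(T_1)=d$. On $(0,3/(2c)]$, the function $Q(\xi)$ is comparable to $\sqrt\xi$ and $|Q'(\xi)|\le C/\sqrt\xi$. So at $(T_1,0)$,
\begin{equation}\label{tw}
s_t+Q(d)\le C\delta/\sqrt d,\qquad s_y\ge C^{-1}\sqrt d.
\end{equation}
Suppose that the solution is global. If $\eta=a(d)\le\eta_0$, then Lemma \ref{key} and the identity $S=s_t-a(v)s_y+V$ give
\begin{equation}\label{viol}
S+Q(v)\le\big(C\delta/d-b\eta+C\eta^2\big)\sqrt d\qquad\text{at }(T_1,0),
\end{equation}
with a constant $b>0$. Fix $\eta_1\le\eta_0$ with $C\eta_1\le b/2$, and let $a(\delta)\ge C_1>\eta_1$.

If $a(\sigma(0))\ge\eta_1$, use \eqref{tw} with $T_1=0$, where $v=s$ and $V=0$. It gives $S+Q(v)\le C\delta-\eta_1/C<0$ when $\delta_0$ is small. Otherwise choose $d\in(\delta,\sigma(0))$ with $a(d)=\eta_1$. Then $(d/\delta)^{1+\Gamma/2}\ge C_1/\eta_1$. For large $C_1$ we have $d\ge2\delta$, and the right side of \eqref{viol} is negative. Both cases contradict \eqref{nec}. This proves (3) and completes the proof of Theorem \ref{th2}. \qed

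\section{Sharpness of the pointwise criterion}\label{s5}

In this section the pressure is fixed, and constants may depend on it. Let $0\le\chi\le1$ be smooth, supported in $[-1,1]$, and equal to $1$ near $0$.

\subsection{Proof of Theorem \ref{th1}(2)}
A point of $\mathcal K$ corresponds to a triple $(\hat v,\hat R,\hat S)$ with $0<\hat v<s^*$ and $\hat R,\hat S>-Q(\hat v)$. The idea is to add narrow expansive spikes to a slowly varying global solution.

Put $w=\min\{\hat R,\hat S,0\}$. By \eqref{BL}, the solution $\sigma$ of the equation in \eqref{lin} with data $(\hat v,w)$ has a positive infimum. Consider the initial data
\[
(\bar v,\bar u_y)=(1/c,0)+\chi(y/L)\,(\hat v-1/c,\ w).
\]
The associated pressureless solution is a convex combination of $1/c$ and $\sigma$, so $\delta>0$. By Remark \ref{scale} we can fix $L$ so that the solution with pressure is global and $\bar N(t)\to0$. Bars will refer to this solution. At $(0,0)$ we have $\bar v=\hat v$ and $\bar R=\bar S=w$.

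For large $j$, let $g_j(y)=j^{-1}\chi(y)\arctan(jy)$, and define new data by
\[
r_+=\bar r_++(\hat R-w)g_j,\qquad r_-=\bar r_-+(\hat S-w)g_j,
\]
with $E_y=1-cv$ and $E(-\infty)=\bar E(-\infty)$. They take the values $(\hat v,\hat R,\hat S)$ at $y=0$. Moreover, at $t=0$,
\begin{equation}\label{pert}
\begin{gathered}
|r_\pm-\bar r_\pm|+|E-\bar E|\le C/j,\\
\bar R-C/j\le R\le C,\qquad \bar S-C/j\le S\le C.
\end{gathered}
\end{equation}
Lemma \ref{upper} gives $R,S\le C$ for all $t<T^*$, uniformly in $j$. We show that $T^*=\infty$ for large $j$.

Fix $T$. By \eqref{diag},
\[
D_-(r_+-\bar r_+)=\big(a(v)-a(\bar v)\big)\bar R+k(E-\bar E)-\nu(u-\bar u),
\]
and there are similar equations for $r_--\bar r_-$ and $E-\bar E$. They contain no derivatives of the new solution on the right. Gronwall's inequality and a continuity argument give $|v-\bar v|\le C_T/j$ for $t<\min\{T,T^*\}$ and large $j$. Since $\bar v$ is Lipschitz, characteristics of the two solutions that start at the same point remain within $C_T/j$ of each other.

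Set
\[
X=\sqrt a\,R+\frac\nu2\int_{1/c}^v\sqrt a.
\]
By \eqref{RS},
\begin{equation}\label{Lax}
D_-X=\sqrt a\,\Big(k(1-cv)-\frac\nu2R-\frac\theta vR^2\Big).
\end{equation}
The right side is a smooth function of $X$ and $v$ alone. Compare this scalar equation with the one for $\bar X$, along characteristics with the same starting point. By \eqref{pert}, the comparison principle and continuous dependence, $X\ge\bar X-C_T/j$. Hence $R\ge-\bar N(t)-C_T/j$, and likewise for $S$. Thus $T^*>T$ for large $j$.

Given a small $\epsilon>0$, choose $T_0$ with $\bar N\le\epsilon$ on $[T_0,\infty)$, and put $T=T_0+\frac2\nu\log\frac1\epsilon$. For large $j$ we have $|v-1/c|\le2\epsilon$ and $R,S\ge-2\epsilon$ on $[T_0,T]$. There \eqref{Lax} gives
\[
D_-X\le C\epsilon-\frac\nu2X,\qquad X(T_0)\le C,
\]
with $C$ independent of $\epsilon$ and $j$. So $R\le C\epsilon$ at time $T$, and likewise $S\le C\epsilon$. Therefore $N(T)\le C\epsilon$. For small $\epsilon$, Lemma \ref{small} shows that the solution is global. \qed

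\begin{remark}
The examples above and in Section \ref{opt} can be made neutral. Add to the initial specific volume a low, wide bump of the opposite charge, with disjoint support. This keeps $\delta>0$ above, and leaves $\delta$ unchanged in Section \ref{opt}. The charge created by $g_j$ is $O(1/j)$. It is cancelled by a correction of size $O(1/j)$ in $C^1$, supported away from $0$, which preserves \eqref{pert}.
\end{remark}

\subsection{Proof of Theorem \ref{th3}}
For $0<\xi<Q(1/c)$ and $L>0$, take the data
\[
v=1/c,\qquad E=0,\qquad u_y=-\big(Q(1/c)-\xi\big)\chi(y/L).
\]
The range of $u_0'$ does not depend on $L$. By \eqref{BL} we have $\delta>0$, so the solution is global for large $L$ by Remark \ref{scale}. It suffices to prove breakdown when $\xi$ and $L$ are both small.

Suppose that the solution is global. By Lemma \ref{upper} and \eqref{nec}, $R$ and $S$ are bounded independently of $\xi$ and $L$. Hence on a fixed interval $[0,t_1]$, the function $v$ stays close to $1/c$, and $|D_-R|+|D_+S|\le C$.

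Follow the $D_-$ characteristic from $y=0$, and let $\zeta=R+Q(v)$. Then $\zeta(0)=\xi$, and $\zeta>0$ by \eqref{nec}. Substituting $R=\zeta-Q$ in \eqref{RS} and using \eqref{Q}, we find
\[
D_-\zeta\le C\zeta+\kappa\,(S+Q),\qquad \kappa=Q'-\frac\nu2-\frac{\theta Q}v\le-\frac{\Psi(v,Q)}Q .
\]
By Lemma \ref{psi}, $\kappa$ is bounded above by a negative constant. By \eqref{nec}, $S+Q>0$.

For $t\ge CL$, the $D_+$ characteristic through the current point starts in $\{y<-L\}$, where $S=0$. So $|S|\le Ct\le Q/2$ there, after decreasing $t_1$ if necessary. It follows that
\[
e^{-Ct_1}\zeta(t_1)\le\xi-b\,(t_1-CL),
\]
with $b,t_1>0$ independent of $\xi$ and $L$. The right side is negative for small $\xi$ and $L$, a contradiction. \qed

\appendix
\section{Proof of Lemma \ref{small}}\label{app}

We may take $t_0=0$. Rescaling $y$, $u$ and $E$ by a common factor leaves $v,R,S$ unchanged, so we may also assume $a(1/c)=1$. Put $\psi=v-1/c$, and work on an interval on which $N\le1/(2c)$. In the sense of distributions,
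\[
\psi_{tt}-\psi_{yy}+\nu\psi_t+kc\psi=g_y,\qquad g=(a^2-1)\psi_y.
\]
By \eqref{theta}, $|g|\le CN^2$. The fundamental solution of the operator on the left is
\[
G(t,y)=\tfrac12e^{-\nu t/2}J_0\big(\mu\sqrt{t^2-y^2}\big)\mathbf 1_{\{|y|<t\}},
\]
where $J_0$ is the Bessel function. The entire function $\xi\mapsto J_0(\mu\sqrt\xi)$ and its derivative are bounded by $Ce^{|\operatorname{Im}\mu|\sqrt\xi}$ for $\xi\ge0$. Since $kc>0$, we have $|\operatorname{Im}\mu|<\nu/2$. Hence $G(t)$, $G_t(t)$ and $G_y(t)$ are measures in $y$ with total variation at most $Ce^{-2\beta t}$, for some $0<\beta<\nu/4$.

Duhamel's formula reads
\[
\psi(t)=G_t(t)*\psi(0)+G(t)*\big(\psi_t(0)+\nu\psi(0)\big)+\int_0^tG_y(t-\tau)*g(\tau)\,d\tau.
\]
It gives
\begin{equation}\label{duh}
\|\psi(t)\|_{L^\infty}\le Ce^{-2\beta t}N(0)+C\int_0^te^{-2\beta(t-\tau)}N(\tau)^2\,d\tau.
\end{equation}
Next, \eqref{RS} yields
\[
D_-\Big(R+\frac\nu2\psi\Big)=-\frac\nu2\Big(R+\frac\nu2\psi\Big)-\mu^2\psi+O(N^2),
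\]
and the same equation holds for $S$ with $D_+$. Integrate along characteristics, insert \eqref{duh}, and use $2\beta<\nu/2$. This shows that $N(t)$ itself is bounded by the right side of \eqref{duh}, with a larger constant $C$.

The function $N$ is continuous on $[0,T^*)$, because $v,R,S$ have bounded derivatives along characteristics on each strip $[0,T]\times\R$ with $T<T^*$. The function $m(t)=\max_{\tau\le t}e^{\beta\tau}N(\tau)$ satisfies $m\le CN(0)+Cm^2$. If $N(0)$ is small, a continuity argument gives $m\le2CN(0)<1/(2c)$ on $[0,T^*)$. Theorem \ref{local} then implies $T^*=\infty$. \qed

\begin{thebibliography}{99}
\bibitem{BL20} M. Bhatnagar and H. Liu. Critical thresholds in one dimensional damped Euler-Poisson systems. \emph{Math. Models Methods Appl. Sci.}, 30:891--916, 2020. arXiv:1907.09039.
\bibitem{BL20b} M. Bhatnagar and H. Liu. Critical thresholds in 1D pressureless Euler-Poisson systems with varying background. arXiv:2004.06807, 2020.
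\bibitem{BLT} M. Bhatnagar, H. Liu and C. Tan. Critical thresholds in the Euler-Poisson-alignment system. \emph{J. Differential Equations}, 375:82--119, 2023.
\bibitem{CCZ} J. A. Carrillo, Y.-P. Choi and E. Zatorska. On the pressureless damped Euler-Poisson equations with quadratic confinement: critical thresholds and large-time behavior. \emph{Math. Models Methods Appl. Sci.}, 26:2311--2340, 2016.
\bibitem{Ch} G. Chen. Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations. \emph{Indiana Univ. Math. J.}, 66:725--740, 2017.
\bibitem{CJ} Y.-P. Choi and J. Jung. Global large smooth solutions and overdamped limits for the damped isothermal Euler-Poisson system. arXiv:2606.04693, 2026.
\bibitem{CKKT} Y.-P. Choi, D.-H. Kim, D. Koo and E. Tadmor. Critical thresholds in pressureless Euler--Poisson equations with background states. arXiv:2402.12839, 2024.
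\bibitem{Do} A. Douglis. Some existence theorems for hyperbolic systems of partial differential equations in two independent variables. \emph{Comm. Pure Appl. Math.}, 5:119--154, 1952.
\bibitem{En96} S. Engelberg. Formation of singularities in the Euler and Euler-Poisson equations. \emph{Physica D}, 98:67--74, 1996.
\bibitem{ELT01} S. Engelberg, H. Liu and E. Tadmor. Critical thresholds in Euler-Poisson equations. \emph{Indiana Univ. Math. J.}, 50:109--157, 2001.
\bibitem{GHZ17} Y. Guo, L. Han and J. Zhang. Absence of shocks for one dimensional Euler-Poisson system. \emph{Arch. Ration. Mech. Anal.}, 223:1057--1121, 2017.
\bibitem{La64} P. D. Lax. Development of singularities of solutions of nonlinear hyperbolic partial differential equations. \emph{J. Math. Phys.}, 5:611--613, 1964.
\bibitem{Li} T.-T. Li. \emph{Global Classical Solutions for Quasilinear Hyperbolic Systems}. Masson/Wiley, 1994.
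\bibitem{XL} X. Liu. Large friction limit of the almost pressureless Euler-Poisson system. arXiv:2603.18346, 2026.
\bibitem{LTW} K. Luan, C. Tan and Q. Wu. On the Euler-Poisson equations with variable background states and nonlocal velocity alignment. arXiv:2505.02992, 2025.
\bibitem{LNX} T. Luo, R. Natalini and Z. Xin. Large time behavior of the solutions to a hydrodynamic model for semiconductors. \emph{SIAM J. Appl. Math.}, 59:810--830, 1998.
\bibitem{PSX} Y.-J. Peng, L.-Y. Shou and J. Xu. Global relaxation limit for the one-fluid Euler-Poisson system with large smooth data. arXiv:2606.18015, 2026.
\bibitem{Su} Y. Sugiyama. Singularity formation for the 1D compressible Euler equations with variable damping coefficient. \emph{Nonlinear Anal.}, 170:70--87, 2018.
\bibitem{TW08} E. Tadmor and D. Wei. On the global regularity of subcritical Euler-Poisson equations with pressure. \emph{J. Eur. Math. Soc.}, 10:757--769, 2008.
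\bibitem{WC98} D. Wang and G.-Q. Chen. Formation of singularities in compressible Euler-Poisson fluids with heat diffusion and damping relaxation. \emph{J. Differential Equations}, 144:44--65, 1998.
\bibitem{XCMQ} J. Xu, S. Chen, M. Mei and Y. Qin. Unipolar Euler-Poisson equations with time-dependent damping: blow-up and global existence. \emph{Commun. Math. Sci.}, 22:181--214, 2024.
\end{thebibliography}
\end{document}
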